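\documentclass{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iso}{\cong}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\MF}{\mathit{MF}}
\newcommand{\F}{\EuScript{F}}
\newcommand{\B}{\EuScript{B}}
\newcommand{\scrC}{\EuScript{C}}
\newcommand{\scrO}{\EuScript{O}}
\newcommand{\scrT}{\EuScript{T}}

\begin{document}
\title[Mirror symmetry in genus two]{A direct proof of homological mirror symmetry in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
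\maketitle

\section{Introduction}

Kontsevich's Homological Mirror Symmetry conjecture \cite{kontsevich} describes the Fukaya category of a Calabi-Yau manifold in terms of algebraic geometry. Katzarkov \cite{katzarkov} proposed a version for certain manifolds of general type, with a Landau-Ginzburg model as the mirror, and Seidel \cite{seidel} established its first case. In that case, the symplectic manifold is a closed surface $M$ of genus two, with its $\Z/2$-graded Fukaya category $\F(M)$ over $\C$. The mirror is a function on a toric threefold, whose definition is recalled in the next section. Write $H$ for its zero fibre, and $D^\pi_{\mathrm{sing}}(H)$ for the split-closure of $D^b(H)/\mathrm{Perf}(H)$.

\begin{theorem}[Seidel] \label{th:main}
The split-closed derived category $D^\pi(\F(M))$ is equivalent, as a triangulated category, to $D^\pi_{\mathrm{sing}}(H)$.
\end{theorem}

The original proof, extended to higher genus by Efimov \cite{efimov}, compares the endomorphism $A_\infty$-algebras of split-generators. Generation on the symplectic side comes from the exact triangle for Dehn twists, a relation in the mapping class group, and pseudo-holomorphic sections of a Lefschetz fibration. The comparison uses Kontsevich formality, finite determinacy, and a calculation of higher products for matrix factorizations.

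Other approaches have been developed since. Cho, Hong and Lau \cite{chl} construct a functor to matrix factorizations, and prove that it is an equivalence for a class of orbifold spheres which includes a quotient of $M$. Their potential is then an infinite series. They solve the Maurer-Cartan equation by means of an anti-symplectic involution, compute the image of the generator explicitly, and treat split-generation separately. J.~Smith \cite{smith1} showed that the same functor can replace formality in the classification of suitably filtered deformations of exterior algebras. Pascaleff and Sibilla \cite{pascaleff-sibilla} recover Theorem \ref{th:main} from a much more general gluing theorem, which builds on the theory of Fukaya categories of open surfaces and on descent for singularity categories.

The purpose of this paper is to give a short proof. We keep Seidel's five curves, and use the functor of Cho, Hong and Lau. Three observations then do the work. First, the Maurer-Cartan equation can be solved by pure algebra, by adding a multiple of the point class to the obvious candidate. Second, only the hypersurface defined by the resulting potential matters, and a closed formula identifies it with the required one. Third, a single lemma about Koszul complexes computes all morphisms out of the images of the five curves. This gives full faithfulness and, with Poincar\'e duality, also shows that those curves split-generate. As a result, the only thing we need to know about the higher products of $\F(M)$, apart from their symmetry, is that four numbers are nonzero. Each of them counts one polygon, so no signs have to be determined.

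From \cite{seidel} we take the definition of $\F(M)$, with the foundational properties listed in Section \ref{sec:fukaya}, but no step of the proof. Besides basic $A_\infty$-algebra, the other results we quote are the Bridgeland-King-Reid theorem, the tilting theorem, and Orlov's description of singularity categories by matrix factorizations. All three are stated in Section \ref{sec:mckay}.

{\em Sources:} The curves, their symmetry group, and the triangles and pentagons in Section \ref{sec:g2} are due to Seidel; polygons of this kind are studied systematically in \cite{chkl}. Proposition \ref{th:mc} is modelled on the last step of \cite[Section 4]{seidel}, where a bivector field is removed using a Koszul complex. Section \ref{sec:koszul} contains versions of results of Dyckerhoff \cite{dyckerhoff} and Orlov \cite{orlov11}, and its filtration argument is close to that in \cite{smith1}. The idea that an embedding of the mirror category forces generation comes from \cite{perutz-sheridan, ganatra, sanda, smith2}, where it is implemented through open-closed maps. We use instead an indecomposability argument in the manner of \cite{bkr}.

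\section{Overview}

Let $V = \C^3$, with basis $\xi_1,\xi_2,\xi_3$ and dual coordinates $v_1,v_2,v_3$. Set
\begin{equation}
p = v_1v_2v_3, \qquad W = -p + v_1^5 + v_2^5 + v_3^5.
\end{equation}
The function $W$ is invariant under the group $G \subset \mathit{SL}(V)$ of diagonal matrices of order dividing $5$. Let $Z \subset G$ be generated by $z = \mathrm{diag}(\zeta,\zeta,\zeta^3)$, where $\zeta = e^{2\pi i/5}$. The mirror threefold is the $Z$-Hilbert scheme $X \rightarrow V/Z$, and $H \subset X$ is the zero scheme of the pullback of $W$.

Write $R = \C[[v_1,v_2,v_3]]$, with maximal ideal $\m$. For $P \in R^Z$, let $\MF_Z(R,P)$ be the dg category of $Z$-equivariant matrix factorizations of $P$ of finite rank. We will construct a series $P$ and equivalences
\begin{equation} \label{eq:chain}
D^\pi(\F(M)) \iso D^\pi(\MF_Z(R,P)) \iso D^\pi(\MF_Z(\C[V],W)) \iso D^\pi_{\mathrm{sing}}(H).
\end{equation}
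Section \ref{sec:mc} extracts $P$ from a $G$-equivariant $A_\infty$-structure on $\Lambda(V)$, and Sections \ref{sec:fukaya}--\ref{sec:g2} find such a structure in the Fukaya category. The middle equivalence in \eqref{eq:chain} is proved in Section \ref{sec:koszul}, the first one in Section \ref{sec:functor}, and the last one in Section \ref{sec:mckay}.

All $A_\infty$-structures are $\Z/2$-graded, with the conventions of \cite{book}. Thus
\begin{equation} \label{eq:ainfty}
\sum_{m,n} (-1)^{|a_1|+\cdots+|a_n|-n} \mu^{d-m+1}(a_d,\dots,\mu^m(a_{n+m},\dots,a_{n+1}),a_n,\dots,a_1) = 0,
\end{equation}
so that odd inputs contribute no signs. A structure is minimal if $\mu^1 = 0$. A strict unit $e$ satisfies $\mu^2(a,e) = a = (-1)^{|a|}\mu^2(e,a)$, and every other operation vanishes when $e$ is among its inputs. A dg category is viewed as an $A_\infty$-category through $\mu^1(a) = (-1)^{|a|}\partial a$ and $\mu^2(a_2,a_1) = (-1)^{|a_1|}a_2a_1$.

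\section{The Maurer-Cartan equation\label{sec:mc}}

Let $A = \Lambda(V)$ and $\xi_{123} = \xi_1 \wedge \xi_2 \wedge \xi_3$. Call an $A_\infty$-structure on $A$ {\em admissible} if it is minimal and $G$-equivariant, and $\mu^2(a_2,a_1) = (-1)^{|a_1|} a_2 \wedge a_1$. We extend the operations $R$-linearly to $R \otimes A$, which contains the odd invariant element
\begin{equation}
b_0 = v_1\xi_1 + v_2\xi_2 + v_3\xi_3.
\end{equation}

A monomial is $G$-invariant exactly when its three exponents are congruent modulo $5$. Hence $R^G$ consists of power series in $p,v_1^5,v_2^5,v_3^5$, and has nothing in degrees $1$, $2$ or $4$. Consider an invariant element of $R \otimes A$, and let $\{i,j,k\} = \{1,2,3\}$. The coefficients of $1$ and $\xi_{123}$ are invariant. That of $\xi_i$ becomes invariant when multiplied by $v_jv_k$, and that of $\xi_j \wedge \xi_k$ when multiplied by $v_i$. It follows that an admissible structure has
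\begin{equation} \label{eq:constants}
\mu^3(b_0,b_0,b_0) = c_0\,p \cdot 1, \qquad \mu^5(\xi_i,\xi_i,\xi_i,\xi_i,\xi_i) = c_i \cdot 1
\end{equation}
for some $c_0,\dots,c_3 \in \C$. We call it {\em nondegenerate} if all four constants are nonzero.

\begin{proposition} \label{th:mc}
Take a strictly unital admissible structure with $c_0 \neq 0$. Then $\mu^4(b_0,b_0,b_0,b_0) = 0$. Moreover, there is a $G$-invariant $b \in b_0 + \m^3 \xi_{123}$ such that
\begin{equation} \label{eq:mc}
\sum_d \mu^d(b,\dots,b) = P \cdot 1,
\end{equation}
where $P \in R^G$ and $P \equiv c_0p + c_1v_1^5 + c_2v_2^5 + c_3v_3^5$ mod $\m^6$.
\end{proposition}

\begin{proof}
For $b \in b_0 + \m^3\xi_{123}$, let $\mu^0_b$ be the left hand side of \eqref{eq:mc}, and let $\mu^1_b(a)$ be the sum of all expressions $\mu^d(b,\dots,b,a,b,\dots,b)$. By \eqref{eq:ainfty}, $\mu^1_b(\mu^0_b) = 0$. By strict unitality, $\mu^1_b(1) = 0$. Since $A$ is graded commutative,
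\begin{equation} \label{eq:commute}
\mu^2(b,b) = 0, \qquad \mu^2(a,b) + \mu^2(b,a) = 0.
\end{equation}
Therefore $\mu^1_b$ agrees modulo $\m^3$ with the operator
\[
\Delta(a) = \mu^3(a,b_0,b_0) + \mu^3(b_0,a,b_0) + \mu^3(b_0,b_0,a).
\]

We first determine $\Delta$. Sum \eqref{eq:ainfty} over all ways of inserting two copies of $b_0$ into $(a_2,a_1)$. After using \eqref{eq:commute}, what remains is
\[
\Delta\mu^2(a_2,a_1) + \mu^2(a_2,\Delta a_1) - (-1)^{|a_1|}\mu^2(\Delta a_2,a_1) = 0.
\]
This says that $a \mapsto (-1)^{|a|}\Delta(a)$ is an odd derivation of the wedge product. Differentiating the first equation in \eqref{eq:constants} gives $\Delta(\xi_i) = c_0\,\partial_ip$. Hence $\Delta(a) = (-1)^{|a|+1}c_0\,\iota_{dp}(a)$, where $\iota$ denotes contraction. In particular, an element
\[
f = f_1\, \xi_2 \wedge \xi_3 + f_2\, \xi_3 \wedge \xi_1 + f_3\, \xi_1 \wedge \xi_2
\]
is killed by $\Delta$ exactly when $v_1f_1 = v_2f_2 = v_3f_3$. The common value is then divisible by $p$, which means that $f = h\,\Delta(\xi_{123})$ for a unique $h \in R$.

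Now suppose that $b$ is invariant and that $\mu^0_b = P \cdot 1 + Q$, with $Q \in \m^r \otimes \Lambda^2(V)$. For $b = b_0$ this holds with $r = 4$. Since $\mu^1_b(Q) = 0$, the degree $r$ part $Q_r$ of $Q$ is killed by $\Delta$. So $Q_r = h\,\Delta(\xi_{123})$, where $h$ is homogeneous of degree $r-2$, and invariant by uniqueness.

If $r = 4$, then $h = 0$, so $Q_4 = 0$. As there are no invariant quartics, this proves the first assertion. If $r \geq 5$, then $h^2 \in \m^{r+1}$, and so
\[
\mu^0_{b - h\xi_{123}} \equiv \mu^0_b - h\,\mu^1_b(\xi_{123}) \equiv \mu^0_b - Q_r \quad \text{mod } \m^{r+1}.
\]
Replacing $b$ by $b - h\xi_{123}$ therefore raises $r$ by one, and leaves $P$ unchanged modulo $\m^{r+1} \subset \m^6$. These corrections converge $\m$-adically to a solution of \eqref{eq:mc}. The terms of $P$ of degree at most $5$ are those obtained from $b_0$, which are given by \eqref{eq:constants}.
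\end{proof}

The units in the Fukaya category need not be strict. The next statement shows that it is harmless to make them so.

\begin{lemma} \label{th:invariance}
Let $\phi: (A,\tilde\mu) \rightarrow (A,\mu)$ be a $G$-equivariant $A_\infty$-homomorphism between admissible structures, with $\phi^1 = \id$. If $\mu$ is nondegenerate and $\tilde\mu$ is strictly unital, then $\tilde\mu$ is nondegenerate.
\end{lemma}

\begin{proof}
The elements $\phi^d(b_0,\dots,b_0)$ are odd and invariant. By the description of invariants given above, $\phi^2(b_0,b_0) = 0$, and $\phi^d(\xi_i,\dots,\xi_i) = 0$ for $2 \leq d \leq 4$. The homomorphism equation with inputs $(b_0,b_0,b_0)$ therefore reduces to $\tilde c_0 = c_0$. Proposition \ref{th:mc} now applies to $\tilde\mu$. Together with \eqref{eq:constants}, it shows that $\tilde\mu^d(\xi_i,\dots,\xi_i) = 0$ for $d \leq 4$. The homomorphism equation with five inputs $\xi_i$ then reduces to $\tilde c_i = c_i$.
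\end{proof}

We never need to know the higher terms of $P$, for the following reason.

\begin{lemma} \label{th:normal-form}
Let $P \in R^G$ be congruent to $c_0p + c_1v_1^5 + c_2v_2^5 + c_3v_3^5$ modulo $\m^6$, with $c_0,\dots,c_3$ nonzero. Then there are units $s,\lambda_1,\lambda_2,\lambda_3 \in R^G$ such that
\begin{equation} \label{eq:normal-form}
P = s^2\, W(\lambda_1v_1,\lambda_2v_2,\lambda_3v_3).
\end{equation}
\end{lemma}

\begin{proof}
Every nonconstant invariant monomial is divisible by $p$ or by some $v_i^5$. So $P = -u_0p + \sum_i u_iv_i^5$, with units $u_0,\dots,u_3 \in R^G$. Units of $R^G$ have roots of all orders. Choose $r_i$ with $r_i^5 = u_i$, and $\tau$ with $\tau^4 = r_1r_2r_3/u_0$. Then $\lambda_i = \tau^2r_i$ and $s = \tau^{-5}$ satisfy $s^2\lambda_i^5 = u_i$ and $s^2\lambda_1\lambda_2\lambda_3 = u_0$.
\end{proof}

\section{Background on the Fukaya category\label{sec:fukaya}}

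We recall what is needed of the definition in \cite[Sections 6--7]{seidel}; see also \cite[Sections 12--13]{book}. One fixes a symplectic form $\omega$, and a primitive $\theta$ of its pullback to the tangent circle bundle. A simple closed curve is balanced if $\theta$ integrates to zero over its tangent lift. Such a curve is not contractible, and its Floer cohomology with other balanced curves depends only on its isotopy class. The objects of $\F(M)$ are balanced curves with orientations and {\em Spin} structures. The curves are drawn from a countable collection in general position, which represents all nontrivial isotopy classes. Up to quasi-equivalence, the category is independent of these choices. It has the following properties.

{\em Morphisms:} If $K_0$ and $K_1$ are different curves, $\mathrm{hom}(K_0,K_1)$ has basis $K_0 \cap K_1$, and a point is odd when its local intersection number is $+1$. For equal curves one uses a Morse complex with two generators. In $\mathrm{hom}(K,K)$, these are an even point $e \in K$ and an odd point $q \in K$. The differential there is zero, and $e$ is a cohomological unit.

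{\em Operations:} Any configuration counted by $\mu^d$ for objects $(K_0,\dots,K_d)$ gives a continuous map from a disc to $M$. Its boundary, read anticlockwise, runs along $K_0,\dots,K_d$ and changes curves at the given generators. We need the actual count in two cases. If the curves are pairwise different, it is a signed count of immersed polygons with convex corners. If $K_0 = K_d$ and there are no other coincidences, the coefficient of $e$ is a signed count of such $d$-gons with a marked point on the $K_0$ side, which is mapped to $e$.

{\em Signs:} A nontrivial {\em Spin} structure is recorded by a generic point on the curve. The sign of a polygon is a product of two factors. One depends only on the parities of the corners and on the orientations of the curves relative to the boundary. The other is $-1$ to the number of times that the boundary passes a {\em Spin} point.

{\em Duality:} The product $\HF^{1-*}(K_1,K_0) \otimes \HF^*(K_0,K_1) \rightarrow \HF^1(K_0,K_0) = \C q$ is a perfect pairing. For different curves it is given by the constant triangles, so that an intersection point multiplied with itself gives $\pm q$.

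{\em Symmetry:} If a finite group acts on $(M,\omega,\theta)$ and freely permutes some of the curves, the auxiliary data for those curves can be chosen equivariantly, by making one choice for each orbit (compare \cite[Section 9]{seidel}). The group then acts strictly on the full subcategory which they form.

We give $M$ a hyperbolic metric, take $\omega$ to be the area form, and take $\theta$ to be the Levi-Civita connection form with the appropriate sign. The integral of $\theta$ over a tangent lift is then the total geodesic curvature, up to sign. Hence simple closed geodesics are balanced.

\begin{lemma} \label{th:filling}
Suppose that finitely many simple closed geodesics $L_j$ cut $M$ into discs. Then for each object $K$ there is a $j$ such that $\HF^*(L_j,K) \neq 0$.
\end{lemma}

\begin{proof}
By isotopy invariance, we may replace $K$ with the geodesic in its class. The lifts of the $L_j$ cut the hyperbolic plane into bounded convex polygons, so every complete geodesic crosses one of those lifts transversally. Hence $K$ meets some $L_j \neq K$. Two geodesics bound no immersed bigon, so the Floer differential for $(L_j,K)$ vanishes.
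\end{proof}

\section{Five geodesics\label{sec:g2}}

Tile the hyperbolic plane $\tilde M$ by equilateral triangles with angles $\pi/5$. Assign types $1,2,3$ to the vertices, invariantly under reflection in the sides. Colour a triangle black if its types occur in anticlockwise order, and white otherwise. Let $\Pi$ be the orientation-preserving subgroup of the reflection group. It acts simply transitively on the triangles of either colour, and
\[
\Pi = \langle \rho_1,\rho_2,\rho_3 \mid \rho_1^5 = \rho_2^5 = \rho_3^5 = \rho_1\rho_2\rho_3 = 1 \rangle,
\]
where $\rho_i$ is the anticlockwise rotation by $2\pi/5$ about a vertex of type $i$. The abelianization is $\Gamma = (\Z/5)^3/\langle(1,1,1)\rangle$, and we write $w_i \in \Gamma$ for the class of $\rho_i$. Evaluation on the $w_i$ identifies $\Hom(\Gamma,\C^*)$ with $G$. The subgroup $Z$ is dual to the homomorphism
\begin{equation} \label{eq:cover}
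\Gamma \longrightarrow \Z/5, \qquad (w_1,w_2,w_3) \longmapsto (1,1,3).
\end{equation}
The kernel of $\Pi \rightarrow \Z/5$ contains no nontrivial rotation, so it acts freely. The quotient of $\tilde M$ by it is a closed surface of Euler characteristic $5(2 - 3 \cdot \frac45) = -2$. This will be our $M$.

{\em Lines:} In each triangle, join the midpoints of the sides. This gives a second tiling, made of small equilateral triangles, which inherit the colours, and of one decagon around each original vertex. From now on, ``triangle'' and ``edge'' refer to this tiling, and its vertices will be called crossings. Each edge separates a triangle from a decagon. A decagon has the type of its centre. A crossing has type $i$ if it is the midpoint of a side opposite to vertices of type $i$.

The half-turn about a crossing preserves both tilings and exchanges the two triangles at that crossing. So the edges join up to complete geodesics, which we call lines. Orient the lines so that black triangles are on the left, and white ones on the right. Along a line, the colours alternate and the crossings have types $1,2,3,1,2,3,\dots$. Hence, six consecutive edges represent the six $\Pi$-orbits of edges. It follows that $\Pi$ is transitive on lines, and that the stabilizer of a line is generated by the translation through six edges.

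In the orbifold $\tilde M/\Pi$, those six edges add up to the boundary of the black triangle minus that of the white one. Neither triangle contains an orbifold point, so the translation has trivial class in $\Gamma$. We can therefore fix a line $\ell_0$ and give $g\ell_0$ the {\em label} $[g] \in \Gamma$. The labels obey this rule:
\begin{equation} \label{eq:rule}
\parbox{0.8\textwidth}{as one goes anticlockwise around a triangle, the label increases by $w_i$ at the corner of type $i$.}
\end{equation}
Indeed, the edge opposite to that corner belongs to a decagon of type $i$. The two lines through the corner extend the preceding and following edges of this decagon, so they are related by the rotation through $2\pi/5$ about its centre.

For $j \in \Z/5$, the lines whose labels map to $j$ under \eqref{eq:cover} are the lifts of a single closed geodesic $L_j \subset M$. By \eqref{eq:rule} those lines are disjoint, so $L_j$ is simple. The five curves $L_j$ have no triple points, cut $M$ into discs, and are permuted freely by the deck group $\Z/5$ of $M \rightarrow \tilde M/\Pi$. We include them in the collection defining $\F(M)$, and choose all their data equivariantly. The {\em Spin} structure will be specified below.

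{\em Generators:} Each $L_j$ has six crossings, two of each type. Define the weight of a generator of $\mathrm{hom}(L_j,L_k)$ by lifting it to $\tilde M$, and subtracting the label of the first line from that of the second. By \eqref{eq:rule}, the space $\bigoplus_k \mathrm{hom}(L_0,L_k)$ has the following basis, where $i = 1,2,3$:
\begin{equation} \label{eq:generators}
\begin{array}{l|c|c|c|c}
\text{generator} & e & x_i & y_i & q \\ \hline
\text{weight} & 0 & w_i & -w_i & 0 \\
\text{parity} & \text{even} & \text{odd} & \text{even} & \text{odd}
\end{array}
\end{equation}
Here $x_i$ is the change of lines described in \eqref{eq:rule}, and $y_i$ is the reverse change. In particular, a polygon with input $x_i$ occupies the sector of a triangle at that corner, and so does a polygon with output $y_i$.

Use the deck group to translate any sequence of generators into a composable one. The operations of $\F(M)$ then make the span of \eqref{eq:generators} into an $A_\infty$-algebra, from which the subcategory $\{L_j\}$ is recovered: $\mathrm{hom}(L_j,L_k)$ is the part whose weights map to $k-j$. The operations are homogeneous for the weights, because discs lift to $\tilde M$. Equivalently, they are $G$-equivariant.

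\begin{lemma} \label{th:polygons}
Consider an immersed $n$-gon in $\tilde M$ with sides on lines, each of whose corners occupies the sector of a triangle. If $n = 3$, it is a triangle of the tiling. If $n = 5$, it is a decagon together with the five adjacent triangles of one colour.
\end{lemma}

\begin{proof}
Pull back the tiling to the polygon, obtaining $t$ triangles and $k$ decagons. At each vertex other than a corner, the two kinds of sectors occur equally often. Hence $3t - 10k = n$. If the triangles have angle $\alpha$, the decagons have angle $\pi - \alpha$, and comparing areas gives
\[
(n-2)\pi - n\alpha = t(\pi - 3\alpha) + k(10\alpha - 2\pi).
\]
Therefore $t - 2k = n-2$. The two equations give $n = 3+2k$ and $t = 1+4k$, which settles the case $n = 3$. For $n = 5$, there is one decagon and there are five triangles. Since triangles never share an edge, each is attached to the decagon along an edge. Those five edges must contain all ten vertices of the decagon, since any other vertex would be a corner of the wrong kind. So they alternate.
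\end{proof}

\begin{proposition} \label{th:computation}
For a suitable Spin structure, $\xi_i \mapsto x_i$ identifies the span of \eqref{eq:generators} with $A$, carrying a nondegenerate admissible structure.
\end{proposition}

\begin{proof}
There are no bigons, so $\mu^1 = 0$. Hence $a_2a_1 = (-1)^{|a_1|}\mu^2(a_2,a_1)$ is an associative product with unit $e$. No generator has weight $2w_i$, so $x_ix_i = 0$. The remaining counts fall under the two cases described in Section \ref{sec:fukaya}, because \eqref{eq:cover} is nonzero on each $w_i$.

For $\{i,j,k\} = \{1,2,3\}$, the product $x_jx_i$ is a multiple of $y_k$. By Lemma \ref{th:polygons}, exactly one triangle contributes to it. That triangle is black if $(i,j,k)$ is in cyclic order, and white otherwise. By the form of the sign rule, the coefficient is a sign $\epsilon_b$ or $\epsilon_w$ which depends only on the colour. A {\em Spin} point lies on just one of the six orbits of edges, so changing the {\em Spin} structure changes exactly one of $\epsilon_b,\epsilon_w$. Choose the structure for which $\epsilon_b = -\epsilon_w$. Then the $x_i$ anticommute. They also generate the algebra, since $y_1x_1 = \pm q$ by duality. Comparing dimensions, we get an isomorphism with $\Lambda(V)$, and the $A_\infty$-structure is admissible.

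Fix a lift $\tilde e \in \tilde M$ of $e \in L_0$. It lies in the interior of an edge. The constant $c_0$ is the coefficient of $e$ in the sum of $\mu^3(x_k,x_j,x_i)$ over all six orderings. By Lemma \ref{th:polygons}, it counts the triangles adjacent to that edge. There is one, so $c_0 = \pm 1$.

Similarly, $c_i$ counts the pentagons from Lemma \ref{th:polygons} which have corners of type $i$ and whose boundary contains $\tilde e$. Such a pentagon is built on a decagon of type $i$. Each of its sides joins two consecutive crossings of type $i$ on a line, and consists of three edges, the middle one belonging to the decagon. Now $\tilde e$ lies on a unique segment between consecutive crossings of type $i$. The middle edge of that segment borders a unique decagon, which has type $i$. Of the two pentagons built on this decagon, exactly one has that edge on its boundary. So $c_i = \pm 1$.
\end{proof}

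\begin{corollary} \label{th:model}
$\F(M)$ is quasi-isomorphic to a minimal strictly unital $A_\infty$-category $\B$ with finite-dimensional morphism spaces, in which the subcategory $\{L_j\}$ is obtained as above from a strictly unital nondegenerate admissible structure on $A$.
\end{corollary}

\begin{proof}
Pass to a minimal model by homological perturbation. Since $\mu^1$ already vanishes on the subcategory $\{L_j\}$, this leaves that subcategory unchanged. A minimal cohomologically unital $A_\infty$-category can be made strictly unital by an $A_\infty$-isomorphism $\phi$ with $\phi^1 = \id$ \cite[Lemma 2.1]{book}. That isomorphism is built by composing the $\mu^d$ and inserting units, with no further choices. On $\{L_j\}$, it therefore commutes with the deck group and preserves weights. Now apply Proposition \ref{th:computation} and Lemma \ref{th:invariance}.
\end{proof}

From now on, $b$ and $P$ are the elements which Proposition \ref{th:mc} associates to this structure.

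\section{Koszul factorizations\label{sec:koszul}}

Let $F$ be either $W$ or $P$. We have
\begin{equation} \label{eq:isolated}
v_1^5,\, v_2^5,\, v_3^5 \in (F,\partial_1F,\partial_2F,\partial_3F).
\end{equation}
For $W$, this holds already in $\C[V]$, because $\sum_i v_i\partial_iW - 5W = 2p$ and $v_i\partial_iW = 5v_i^5 - p$. For $P$, it then follows from Lemma \ref{th:normal-form}.

An object of $\MF_Z(R,F)$ is a $\Z/2$-graded free $R$-module $N$ of finite rank, with a compatible action of $Z$ and an odd equivariant endomorphism $\delta$ such that $\delta^2 = F$. Morphisms are equivariant maps, with differential $\partial\psi = \delta\psi - (-1)^{|\psi|}\psi\delta$. The category $H^0(\MF_Z(R,F))$ is triangulated, and $D^\pi(\MF_Z(R,F))$ is its split-closure. Write $\bar N = N/\m N$, so that $N \iso R \otimes \bar N$ equivariantly.

Call $N$ {\em reduced} if $\delta N \subset \m N$. Every object is homotopy equivalent to a reduced one. Indeed, if $N$ is not reduced, there is a homogeneous $Z$-eigenvector $n$ with $\delta n \notin \m N$. Then $n$ and $\delta n$ are part of a basis and span a contractible subobject, which can be divided out.

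Let $U$ be a finite-dimensional $\Z/2$-graded representation of $Z$. Give a monomial $f \otimes a \otimes u \in R \otimes A \otimes U$ the {\em order} $3\deg(f) - \deg(a)$. The Koszul differential
\begin{equation}
\kappa = -b_0 \wedge \cdot
\end{equation}
raises order by $2$. We say that a reduced factorization $E$ is {\em of Koszul type with fibre $U$} if $E = R \otimes A \otimes U$, and $\delta - \kappa$ raises order by at least $3$. This holds whenever $\delta \equiv \kappa$ mod $\m^2$, because exterior degrees differ by at most $3$.

\begin{lemma} \label{th:koszul}
Let $E$ be of Koszul type with fibre $U$, and let $N$ be reduced. Restricting to $1 \otimes 1 \otimes U$ and reducing modulo $\m$ gives an isomorphism
\begin{equation} \label{eq:ev}
H^*(\mathrm{hom}(E,N)) \iso \Hom_Z(U,\bar N).
\end{equation}
\end{lemma}

\begin{proof}
It is enough to prove this without equivariance, and then to take invariants. Give $f \otimes n \in R \otimes \bar N$ the order $3\deg(f)$, and grade the $R$-linear maps $E \rightarrow N$ by the amount by which they raise order. This writes $\Hom_R(E,N)$ as a product of pieces in degrees $\geq 0$. The degree zero piece is $\Hom(U,\bar N)$, and the map in question is projection to it.

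We have $\partial = \partial_0 + \partial'$, where $\partial_0\psi = -(-1)^{|\psi|}\psi\kappa$ has degree $2$, while $\partial'$ raises degree by at least $3$. So the projection is a surjective chain map, and we must show that its kernel is acyclic. Now $\partial_0$ is the Koszul resolution of $R/\m$, tensored with $\Hom(U,\bar N)$. Hence, the part of positive degree is acyclic for $\partial_0$. Take a $\partial$-cocycle $\psi$ in that part. Its lowest term is $\partial_0$-closed, so equals $\partial_0\eta$ for a homogeneous $\eta$ of positive degree. Then $\psi - \partial\eta$ begins in higher degree. Repeating this gives a convergent series which is a primitive of $\psi$.
\end{proof}

\begin{lemma} \label{th:generate}
For each character $\chi$ of $Z$, let $E_\chi$ be any factorization of Koszul type with fibre $\chi$. Then the $E_\chi$ split-generate $D^\pi(\MF_Z(R,F))$.
\end{lemma}

\begin{proof}
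Nullhomotopic maps between reduced objects vanish modulo $\m$. So \eqref{eq:ev} is an isomorphism of functors of $N$, on the homotopy category of reduced objects. By Yoneda's Lemma, every factorization of Koszul type is homotopy equivalent to a direct sum of shifts of the $E_\chi$.

On any object $N$, multiplication by $F$ and by $\partial_iF$ are nullhomotopic, with homotopies $\delta/2$ and $\partial_i\delta$. By \eqref{eq:isolated} the same holds for $v_i^5$, and the homotopy can be averaged over $Z$. Thus $N$ is a summand of the cone of $v_i^5: N \rightarrow N$. By the octahedral axiom, that cone is an iterated extension of five copies of the cone of $v_i$, twisted by characters. Apply this for $i = 1,2,3$ in turn. It follows that $N$ is split-generated by the twists of the triple cone $(R \otimes A,\kappa) \otimes_R N$. If $N$ is reduced, which we may assume, this tensor product is of Koszul type with fibre $\bar N$, and its twists are of Koszul type as well.
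\end{proof}

\begin{corollary} \label{th:compare}
$D^\pi(\MF_Z(R,P)) \iso D^\pi(\MF_Z(\C[V],W))$.
\end{corollary}

\begin{proof}
The substitution $v_i \mapsto \lambda_iv_i$ from Lemma \ref{th:normal-form} is an equivariant automorphism of $R$, which identifies factorizations of $W$ with those of $s^{-2}P$. To remove the unit, view our dg categories as $\Z$-graded, with two-periodic morphism complexes. Send $(N,\delta)$ to $(N,s\delta)$, and a morphism $\psi$ of degree $k \in \Z$ to $s^k\psi$. This is an isomorphism of dg categories from $\MF_Z(R,s^{-2}P)$ to $\MF_Z(R,P)$, and so induces an exact equivalence.

It remains to consider the functor $R \otimes_{\C[V]} -$ on factorizations of $W$. Before taking $Z$-invariants, the cohomology of a morphism complex over $\C[V]$ is killed by the $v_i^5$, as in the previous proof. It is therefore unchanged by the flat extension to $R$. Hence the functor is cohomologically full and faithful. Its image contains the factorizations $R \otimes A \otimes \chi$ with
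\[
\delta = \kappa + \iota_\gamma, \qquad \gamma = (v_2v_3 - v_1^4)\,dv_1 - v_2^4\,dv_2 - v_3^4\,dv_3.
\]
These are of Koszul type, and so split-generate by Lemma \ref{th:generate}.
\end{proof}

\section{The mirror functor\label{sec:functor}}

We now apply the construction of \cite{chl} to the category $\B$ from Corollary \ref{th:model}. Regard an element of $A$ as an endomorphism of $L_0 \oplus \cdots \oplus L_4$, by summing its five translates. For any object $K$, set
\begin{equation}
\Phi(K) = R \otimes \bigoplus_j \mathrm{hom}_\B(L_j,K),
\end{equation}
where $z \in Z$ acts on $\mathrm{hom}_\B(L_j,K)$ by $\zeta^{-j}$. Given $a \in \Phi(K)$ and composable morphisms $f_1,\dots,f_d$ starting at $K$, with $d \geq 0$, write
\[
\nu(f_d,\dots,f_1,a) = \sum_{n \geq 0} \mu^{d+1+n}(f_d,\dots,f_1,a,b,\dots,b).
\]
These maps are $Z$-equivariant. Indeed, $b$ is invariant, and an element of $A$ on which $z$ acts by $\zeta^k$ goes from $L_{j-k}$ to $L_j$. Define
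\begin{equation}
\delta(a) = (-1)^{|a|}\nu(a), \qquad \Phi^d(f_d,\dots,f_1)(a) = (-1)^{|a|}\nu(f_d,\dots,f_1,a).
\end{equation}

Sum the relations \eqref{eq:ainfty} with inputs $(f_d,\dots,f_1,a,b,\dots,b)$. By \eqref{eq:mc}, the terms whose inner operation involves only $b$ amount to inserting $P$ times the strict unit. For $d = 0$, we get $\nu(\nu(a)) + Pa = 0$, which says that $\delta^2 = P$. For $d > 0$ those terms vanish, leaving
\begin{multline*}
\sum_{k=0}^d \nu(f_d,\dots,f_{k+1},\nu(f_k,\dots,f_1,a)) \\
= \sum_{m,n} (-1)^{|a|+|f_1|+\cdots+|f_n|-n}\,\nu(f_d,\dots,\mu^m(f_{n+m},\dots,f_{n+1}),f_n,\dots,f_1,a).
\end{multline*}
This is the $A_\infty$-functor equation, in which the terms $k = 0,d$ make up $\mu^1(\Phi^d(f_d,\dots,f_1))$. So we have a unital $A_\infty$-functor $\Phi: \B \rightarrow \MF_Z(R,P)$. It induces an exact functor between the split-closed derived categories, which we denote by the same letter.

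\begin{lemma} \label{th:faithful}
The objects $\Phi(L_j)$ split-generate $D^\pi(\MF_Z(R,P))$. Moreover, for every object $K$ of $\B$, the map
\begin{equation} \label{eq:faithful}
\Phi: \Hom^*(L_j,K) \longrightarrow \Hom^*(\Phi(L_j),\Phi(K))
\end{equation}
is an isomorphism.
\end{lemma}

\begin{proof}
Each $\Phi(K)$ is reduced, because $\B$ is minimal and $b$ vanishes modulo $\m$. We have $\Phi(L_j) = R \otimes A \otimes \chi_j$, where $\chi_j(z) = \zeta^{-j}$. Its differential is
\[
\delta(a) \equiv (-1)^{|a|}\mu^2(a,b_0) = -b_0 \wedge a \quad \text{mod } \m^2.
\]
So $\Phi(L_j)$ is of Koszul type, with fibre spanned by the unit $e$ of $L_j$. Lemma \ref{th:generate} gives the first assertion. By Lemma \ref{th:koszul}, evaluation on $e$ modulo $\m$ identifies the target of \eqref{eq:faithful} with $\mathrm{hom}_\B(L_j,K)$. Since $\Phi^1(f)(e) = f$, this turns \eqref{eq:faithful} into the identity.
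\end{proof}

\begin{proposition} \label{th:equivalence}
$\Phi: D^\pi(\F(M)) \iso D^\pi(\B) \rightarrow D^\pi(\MF_Z(R,P))$ is an equivalence.
\end{proposition}

\begin{proof}
Let $\scrC \subset D^\pi(\B)$ be the subcategory split-generated by the $L_j$. Bijectivity of \eqref{eq:faithful} is preserved by shifts, cones and summands in either variable. Hence
\begin{equation} \label{eq:one-sided}
\Phi: \Hom^*(Y,K) \xrightarrow{\ \iso\ } \Hom^*(\Phi(Y),\Phi(K)) \quad \text{for all } Y \in \scrC,\; K \in D^\pi(\B).
\end{equation}
In particular, $\Phi|\scrC$ is full and faithful. Its essential image is then triangulated and split-closed, hence is everything by Lemma \ref{th:faithful}. It remains to show that every curve $K$ lies in $\scrC$.

Choose $Y \in \scrC$ and an isomorphism $\Phi(Y) \rightarrow \Phi(K)$. By \eqref{eq:one-sided}, this comes from a morphism $Y \rightarrow K$, which we complete to an exact triangle
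\begin{equation} \label{eq:triangle}
Y \longrightarrow K \longrightarrow C \longrightarrow Y[1].
\end{equation}
Then $\Phi(C) = 0$. Applying \eqref{eq:one-sided} again, we get $\Hom^*(L_j,C) = 0$ for all $j$.

For any object $C'$ of $D^\pi(\B)$, composition into $\Hom^1(L_j,L_j) = \C q$ defines a map
\[
\Hom(C',L_j[1]) \longrightarrow \Hom(L_j,C')^\vee.
\]
This is a natural transformation between cohomological functors of $C'$. By duality it is an isomorphism for curves and their shifts. By the Five Lemma and passage to summands, it is one for all $C'$. Therefore $\Hom^*(C,L_j) = 0$ for all $j$, and so $\Hom(C,Y[1]) = 0$.

The triangle \eqref{eq:triangle} thus splits, giving $K \iso Y \oplus C$. Since $\Hom^0(K,K) = \C$, one of the summands is zero. If $Y$ were zero, we would have $\HF^*(L_j,K) = 0$ for all $j$, contrary to Lemma \ref{th:filling}. Hence $K \iso Y$.
\end{proof}

\section{The McKay correspondence\label{sec:mckay}}

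The last equivalence in \eqref{eq:chain} is known in greater generality \cite{quintero-velez, baranovsky-pecharich}. We include a short derivation from three general results. Let $S = \C[V] \rtimes Z$, so that finitely generated $S$-modules are equivariant coherent sheaves on $V$.

{\em Bridgeland-King-Reid} \cite[Theorem 1.2]{bkr}: For a finite subgroup $Z \subset \mathit{SL}_3(\C)$, the $Z$-Hilbert scheme $X$ is a projective crepant resolution of $V/Z$. Let $\scrT^\vee$ be the tautological bundle of $S$-modules on $X$, whose fibre at a point is the coordinate ring of the corresponding subscheme of $V$. Then $\RHom_X(\scrT,-)$ is an equivalence $D^b(X) \rightarrow D^b(S\text{-mod})$.

{\em Tilting} \cite[Theorem 7.6]{hille-vdb}: Let $Y$ be projective over an affine scheme of finite type over $\C$. Suppose that a vector bundle $\EuScript{E}$ on $Y$ has no higher self-extensions and generates $D(\mathrm{Qcoh}\,Y)$. Then $\RHom_Y(\EuScript{E},-)$ is an equivalence from $D(\mathrm{Qcoh}\,Y)$ to the derived category of right $\mathrm{End}(\EuScript{E})$-modules. It identifies $D^b(Y)$ with the bounded derived category of finitely generated modules.

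{\em Orlov} \cite[Theorem 3.9]{orlov04}, in the equivariant form of \cite[Proposition 6.2]{quintero-velez} or \cite[Theorem 3.14]{polishchuk-vaintrob}: Taking cokernels gives an exact equivalence
\begin{equation} \label{eq:orlov}
H^0(\MF_Z(\C[V],W)) \iso D^b(S/W\text{-mod})/\mathrm{Perf}(S/W).
\end{equation}

\begin{proposition} \label{th:mckay}
$D^\pi(\MF_Z(\C[V],W)) \iso D^\pi_{\mathrm{sing}}(H)$.
\end{proposition}

\begin{proof}
The Bridgeland-King-Reid equivalence takes $\scrT$ to the object which corepresents $H^0$, namely $S$. Hence $\RHom_X(\scrT,\scrT) = S^{\mathrm{op}}$, and the function $W$ on $X$ acts on this as the central element $W$. Since $S$ has finite global dimension, $\scrT$ split-generates $D^b(X) = \mathrm{Perf}(X)$, and so generates $D(\mathrm{Qcoh}\,X)$.

Let $i: H \rightarrow X$ be the inclusion. The resolution $\scrO_X \xrightarrow{W} \scrO_X$ of $i_*\scrO_H$ gives
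\[
\RHom_H(i^*\scrT,i^*\scrT) = \mathrm{Cone}(W: S^{\mathrm{op}} \rightarrow S^{\mathrm{op}}) = (S/W)^{\mathrm{op}},
\]
with the algebra structure induced by restriction from $X$. Moreover, $i^*\scrT$ generates $D(\mathrm{Qcoh}\,H)$, because $\RHom_H(i^*\scrT,-) = \RHom_X(\scrT,i_*-)$ and $i_*$ kills no nonzero object. The tilting theorem now yields $D^b(H) \iso D^b(S/W\text{-mod})$. Perfect complexes correspond to each other, being the compact objects of the unbounded categories. Divide by them, apply \eqref{eq:orlov}, and take split-closures.
\end{proof}

Proposition \ref{th:equivalence}, Corollary \ref{th:compare} and Proposition \ref{th:mckay} are the three equivalences in \eqref{eq:chain}. This completes the proof of Theorem \ref{th:main}.

\end{document}
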